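\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\wt}{wt}
\newcommand{\RG}{\mathrm R\Gamma}

\title{Tilting sheaves on toric varieties modulo Frobenius kernels}
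\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open question whether every smooth projective toric variety has a tilting object. We prove that this holds modulo a finite subgroup of the torus. If $X$ is a smooth complete toric variety and $\TT[m]$ is the kernel of the $m$-th toric Frobenius map, then $[X/\TT[m]]$ has a torsion-free tilting sheaf for all large $m$. The same is true of every toric orbifold whose multiplicities are large in terms of its fan. We do not settle the case $m=1$ in general, but we prove it for all smooth projective toric threefolds with nef anticanonical divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth proper variety or Deligne--Mumford stack over $\CC$, and let $D(X)$ be its bounded derived category of coherent sheaves. An object $T\in D(X)$ is \emph{tilting} if $\Hom(T,T[i])=0$ for $i\neq0$ and $T$ generates $D(X)$ as a thick subcategory. Such an object identifies $D(X)$ with the derived category of the finite-dimensional algebra $\End T$. The first examples were found by A.~Beilinson \cite{Beilinson} on projective spaces, and A.~King \cite{King} conjectured that every smooth complete toric variety has a tilting object which is a sum of line bundles. L.~Hille and M.~Perling \cite{HP1} disproved this, and A.~Efimov \cite{Efimov} gave Fano counterexamples. On the other hand, Y.~Kawamata \cite{Kawamata2} constructed full exceptional collections on all projective toric orbifolds. The question left open is whether every smooth projective toric variety, or orbifold, has a tilting object of some kind.

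The answer is known to be positive for smooth surfaces \cite{HP2}, for towers of projective bundles \cite{CM}, for smooth toric Fano varieties of dimension three and four \cite{Uehara,PN}, and for toric Fano stacks whose dimension or Picard number is at most two \cite{BH}. By the recent preprint \cite{Blowups}, tilting bundles persist under blow-ups of smooth centres which have tilting bundles. For an arbitrary projective toric variety, M.~Ballard et al.\ \cite{Cox} found a tilting object in a larger category, glued from several birational models.

\medskip

Here we enlarge $D(X)$ by a finite amount of equivariance. Let $\TT$ be the torus of $X$. The toric Frobenius map $\mathsf F_m\colon X\to X$ extends $t\mapsto t^m$. It is the quotient by the finite group $\TT[m]=\ker(\mathsf F_m|_\TT)$, and so it factors through $[X/\TT[m]]$. This stack is a toric orbifold with the same fan as $X$ and with multiplicity $m$ along each invariant divisor. Our main result is as follows.

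\begin{thm}\label{MainThm}
For every complete simplicial fan $\Sigma$ there is an integer $m_0$ such that every toric orbifold with fan $\Sigma$ and with all multiplicities at least $m_0$ has a torsion-free tilting sheaf. In particular, if $X$ is a smooth complete toric variety, then for all $m\gg0$ the derived category of $\TT[m]$-equivariant coherent sheaves on $X$ has a torsion-free tilting sheaf.
\end{thm}

There is no assumption on the dimension, the Picard number or the canonical class, and $X$ need not be projective. The theorem falls short of the original question, which is the case $m=1$. We answer that question for the following class, which consists of the projective crepant resolutions attached to the $4319$ reflexive polytopes of dimension three.

\begin{thm}\label{WeakFano}
Every smooth projective toric threefold $X$ with $-K_X$ nef has a torsion-free tilting sheaf of homological dimension at most one. Moreover, $X$ is connected by flops to a threefold with a tilting bundle.
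\end{thm}

The proof of Theorem \ref{MainThm} compares two sequences of star subdivisions with the same end result. One starts from $\PP^n$ and is arranged to preserve the existence of a tilting bundle. The other starts from the given orbifold and is arranged to be crepant, so that it preserves the derived category. The two can be made to meet after a dilation, a device familiar from semistable reduction \cite{KKMS}. Both are controlled by the next theorem. We write $b_i$ for the marked lattice vectors on the rays of a toric orbifold $\cX$, and $\cX(\tau)$ for the orbifold defined by the star of a cone $\tau$.

\begin{thm}\label{Criterion}
Let $\tau$ be a nonzero cone in the fan of a toric orbifold $\cX$. Let $b_0=\sum_{i\in\tau}c_ib_i$ be a lattice vector with all $c_i>0$ and $\sum c_i\geq1$, and let $\cX'$ be the star subdivision of $\cX$ at $b_0$.
\begin{enumerate}
\item[a)] If $\sum c_i=1$, then $D(\cX)\simeq D(\cX')$.
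\item[b)] If $\cX$ and $\cX(\tau)$ have tilting bundles, then so does $\cX'$.
\item[c)] If $\tau$ is a ray and $\cX$ and $\cX(\tau)$ have torsion-free tilting sheaves, then so does $\cX'$.
\end{enumerate}
\end{thm}

Part a), and the semiorthogonal decomposition behind the other two parts, are due to Kawamata \cite{Kawamata1,Kawamata2}. We rederive them using weight windows as in \cite{BFK,HL}, because we need the explicit form of the functors. For ordinary blow-ups of varieties, b) is a case of the theorem of \cite{Blowups}. We need it for weighted blow-ups of stacks and for changes of multiplicity.

\section{Preliminaries}

We write $\langle-\rangle$ for the thick subcategory generated by a set of objects, and $\add(-)$ for the direct summands of their finite direct sums. If a set $\cV$ of coherent sheaves has no higher Ext groups between its members, then $\langle\cV\rangle$ is the bounded homotopy category of $\add\cV$.

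Let $N$ be a lattice with dual $M$. A \emph{toric orbifold} $\cX$ is given by a complete simplicial fan $\Sigma$ in $N_\RR$ and a nonzero marked vector $b_i\in N$, $i\in I$, on each ray \cite{BCS}. The \emph{multiplicity} of a ray is the ratio of $b_i$ to its primitive generator. We write $i\in\sigma$ if $b_i$ marks a ray of $\sigma$. Put
\[
A=\operatorname{coker}(M\to\ZZ^I),\qquad G=\Hom(A,\CC^\times),\qquad S=\CC[x_i:i\in I].
\]
Then $S$ is graded by $A$, and $\cX=[U/G]$, where $U\subset\Spec S$ is the union over $\sigma\in\Sigma$ of the sets $\{x_i\neq0\text{ for all }i\notin\sigma\}$. One may add to $I$ further lattice vectors which mark no ray. Their variables are invertible on $U$, and the stack does not change. By Hilbert's syzygy theorem, the line bundles $\cO(\alpha)$, $\alpha\in A$, generate $D(\cX)$. We call $\cX$ projective if its coarse space is projective.

For $\tau\in\Sigma$, the orbifold $\cX(\tau)$ is given by the star of $\tau$ in $N/(N\cap\RR\tau)$, marked by the images of the $b_i$. We call these orbifolds, including $\cX(0)=\cX$, the \emph{strata} of $\cX$. In a star subdivision at $b_0$, the new ray is marked by $b_0$. If $b_0$ lies on an existing ray, it replaces the marked vector of that ray.

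Let $G'\to G$ be a surjection of diagonalizable groups with finite kernel $K$. We call $[U/G']$ a \emph{gerbe over} $\cX$. A sheaf on it splits according to the characters of $K$, and every such character extends to $G'$. So its category of coherent sheaves is a finite product of copies of that of $\cX$. In particular, the gerbe has a tilting bundle, or a torsion-free tilting sheaf, if and only if $\cX$ does.

The following is the standard construction for projective bundles; compare \cite{CM} and \cite[\S4]{Kawamata2}.

\begin{lem}\label{Bundle}
Let $G$ be a diagonalizable group with character group $A$, let $\wt\colon A\to\ZZ$ be surjective, and let $G_0$ be the quotient of $G$ with character group $\ker\wt$. Let $\cZ=[W/G_0]$ be a gerbe over a toric orbifold. Let $G$ act on $\CC^s$, $s\geq1$, by characters of positive weights with sum $\eta$, and consider the weighted projective bundle
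\[
p\colon\cP=[W\times(\CC^s\setminus0)/G]\longrightarrow\cZ .
\]
Then $Rp_*\cO=\cO$, and $Rp_*\cO(\alpha)=0$ for $-\eta<\wt\alpha<0$. If $\cZ$ is projective and has a tilting bundle, the same holds for $\cP$.
\end{lem}

\begin{proof}
The local cohomology of $\CC^s$ at the origin has weights at most $-\eta$. So for $\wt\alpha>-\eta$ the complex $Rp_*\cO(\alpha)$ is a sum of line bundles, one for each monomial of weight $\wt\alpha$ in the coordinates of $\CC^s$. This gives the first assertion.

Now let $\cZ$ be projective with tilting bundle $T$. Choose $\gamma\in A$ of weight one. The line bundle $\cO(\gamma)$ is relatively ample, so $\cP$ is projective. Put
\[
T'=\bigoplus_{w=0}^{\eta-1}(p^*T)(w\gamma).
\]
Then $\langle T'\rangle$ contains all $\cO(\alpha)$ with $0\leq\wt\alpha<\eta$. By the Koszul complex it contains all $\cO(\alpha)$. The higher self-extensions of $T'$ are sums of the groups $H^i(\cZ,T^\vee\otimes T\otimes p_*\cO(w\gamma))$ with $i>0$ and $0<w<\eta$. They vanish once we add to $\gamma$ a large multiple of an ample class from the coarse space of $\cZ$.
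\end{proof}

We will use three known results.

\begin{thm}[{\cite{BK,BLS}}]\label{Admissible}
Let $\cX$ be a smooth proper Deligne--Mumford stack over $\CC$. For each component of a semiorthogonal decomposition of $D(\cX)$, the inclusion functor has both adjoints.
\end{thm}

Indeed, $D(\cX)$ is admissible in the derived category of a smooth projective variety by \cite{BLS}. So its components are saturated, and hence admissible, by \cite{BK}.

\begin{thm}[{Adiprasito--Pak, \cite{AP}}]\label{Stellar}
Any two triangulations with rational vertices of the same polyhedral complex in $\RR^n$ have a common refinement which is obtained from each of them by finitely many stellar subdivisions at rational points.
\end{thm}

\begin{thm}[{Bondal--Orlov, \cite[Theorem 3.6]{BO}}]\label{FlopEquivalence}
Let $X\dashrightarrow X^+$ be the flop, between smooth projective threefolds, of a smooth rational curve with normal bundle $\cO(-1)^{\oplus2}$. Let $X\xleftarrow{p}\widetilde X\xrightarrow{q}X^+$ be the common blow-up. Then $Rp_*Lq^*\colon D(X^+)\to D(X)$ is an equivalence.
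\end{thm}

The last lemma of this section is a derived form of the universal extensions of \cite{Ringel,HP2}. It is an instance of the gluing of silting objects \cite{AI,LVY}.

\begin{lem}\label{Gluing}
Let $R$ be a coherent sheaf with no higher self-extensions. Let $\Delta$ be a complex with $\RHom(\Delta,R)=0$ and $\Hom(\Delta,\Delta[i])=0$ for $i>0$. Suppose there is a triangle
\[
P\to\Delta\to\nabla
\]
in which $P$ is a bounded complex over $\add R$ and $\RHom(R,\nabla)=0$. Let $P^{\geq1}$ and $P^{\leq0}$ be the stupid truncations of $P$, and let $Q$ be the cone of $P^{\geq1}\to\Delta$. Then there are triangles
\begin{equation}\label{Triangles}
\Delta\to Q\to P^{\geq1}[1],\qquad P^{\leq0}\to Q\to\nabla .
\end{equation}
Moreover, $\langle R\oplus Q\rangle=\langle R\oplus\Delta\rangle$ and $\Hom(R\oplus Q,(R\oplus Q)[i])=0$ for $i>0$.
\end{lem}

\begin{proof}
The first triangle is the definition of $Q$, and it gives the equality of thick subcategories. The second comes from the octahedral axiom.

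Let $i>0$. The terms of $P^{\geq1}[1]$ lie in nonnegative degrees, so the first triangle gives $\Hom(Q,R[i])=0$. The second gives $\Hom(R,Q[i])=0$. From the former vanishing we get $\Hom(Q,P^{\leq0}[i])=0$. Also
\[
\Hom(Q,\nabla[i])=\Hom(\Delta,\nabla[i])=\Hom(\Delta,\Delta[i])=0 .
\]
Hence $\Hom(Q,Q[i])=0$ by the second triangle.
\end{proof}

\section{Proof of Theorem \ref{Criterion}}

We present both orbifolds using the index set $I\cup\{0\}$, so that they have the same $A$, $G$ and $S$. Clear denominators and write
\[
d\,b_0=\sum_{i\in\tau}a_ib_i ,
\]
where $d$ and the $a_i$ are positive integers with no common factor. Put $\eta=\sum a_i$. The hypothesis says that $\eta\geq d$. The relation defines a surjection $\wt\colon A\to\ZZ$ under which $x_0$ has weight $-d$, the variable $x_i$ has weight $a_i$ for $i\in\tau$, and all other variables have weight zero.

Both $\cX$ and $\cX'$ map to the coarse space $X$ of $\cX$. For $\sigma\in\Sigma$ let $\cX_\sigma$ and $\cX'_\sigma$ be the preimages of the affine chart $X_\sigma$. Let $S_\sigma$ be obtained from $S$ by inverting the $x_i$ with $i\in I$ and $i\notin\sigma$, and by inverting $x_0$ as well if $\tau\not\subset\sigma$. Then
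\[
\cX_\sigma=[\Spec S_\sigma[x_0^{-1}]/G],\qquad
\cX'_\sigma=[(\Spec S_\sigma\setminus V(x_i:i\in\tau))/G].
\]
The local cohomology of $S_\sigma$ along $(x_0)$ has weights at least $d$. Along $(x_i:i\in\tau)$ it has weights at most $-\eta$. Therefore
\begin{equation}\label{Cohomology}
\begin{aligned}
\RG(\cX_\sigma,\cO(\alpha))&=(S_\sigma)_\alpha&&\text{if }\wt\alpha<d,\\
\RG(\cX'_\sigma,\cO(\alpha))&=(S_\sigma)_\alpha&&\text{if }\wt\alpha>-\eta .
\end{aligned}
\end{equation}
For $d\leq j\leq\eta$ put
\[
\cC_j=\langle\cO(\alpha):0\leq\wt\alpha<j\rangle\subset D(\cX').
\]
The Koszul complex on $(x_i)_{i\in\tau}$ is exact on $\cX'$. Its two end terms are line bundles whose weights differ by $\eta$, and all other weights in it lie strictly between these two. Hence $\cC_\eta=D(\cX')$.

\begin{lem}\label{Functor}
There is an equivalence $\Phi\colon D(\cX)\to\cC_d$ with the following properties.
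\begin{enumerate}
\item[a)] It takes vector bundles to vector bundles.
\item[b)] For every invariant open subset of $X$ and all $F,F'\in D(\cX)$, the complexes $\RHom(F,F')$ and $\RHom(\Phi F,\Phi F')$, computed over that subset, are isomorphic. The isomorphism is linear over the ring of regular functions on the subset.
\item[c)] If $\tau$ is a ray, it takes torsion-free sheaves to torsion-free sheaves.
\end{enumerate}
\end{lem}

\begin{proof}
For a vector bundle $V$ on $\cX_\sigma$, let $M_\sigma(V)$ be the $S_\sigma$-submodule of
\[
\bigoplus_{\beta\in A}\Gamma(\cX_\sigma,V(\beta))
\]
generated by the components with $-d<\wt\beta\leq0$. This is an additive functor of $V$. If $0\leq\wt\alpha<d$, then $M_\sigma(\cO(\alpha))=S_\sigma(\alpha)$. Indeed, the generating components lie in $S_\sigma$ by \eqref{Cohomology}, and the component $\beta=-\alpha$ contains $1$. Since $x_0$ is invertible on $\cX_\sigma$, every vector bundle there is a direct summand of a finite sum of such $\cO(\alpha)$. So $M_\sigma(V)$ is a finitely generated graded projective module.

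Passing to a face of $\sigma$ inverts a monomial of degree zero, and this commutes with the construction. For a bundle $V$ on $\cX$, the modules $M_\sigma(V)$ therefore define a vector bundle $\Phi V$ on $\cX'$. Short exact sequences of bundles split on each $\cX_\sigma$. So $\Phi$ is exact and extends to $D(\cX)$, and a) holds.

For bundles $V,V'$ on $\cX_\sigma$, the map
\[
\Hom_{\cX_\sigma}(V,V')\to\RHom_{\cX'_\sigma}(\Phi V,\Phi V')
\]
is an isomorphism. It suffices to check this for line bundles with weights in $[0,d)$, where it follows from \eqref{Cohomology}. \v Cech complexes and induction on the lengths of complexes of bundles now give b). In particular $\Phi$ is fully faithful. Its image is generated by the $\cO(\alpha)$ with $0\leq\wt\alpha<d$, so it equals $\cC_d$.

In the same way, for $-\eta<\wt\beta\leq0$ the natural maps from $M_\sigma(V)_\beta$ to $\Gamma(\cX_\sigma,V(\beta))$ and to $\RG(\cX'_\sigma,(\Phi V)(\beta))$ are isomorphisms. Hence
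\[
\RG(\cX'_\sigma,(\Phi F)(\beta))\simeq\RG(\cX_\sigma,F(\beta))
\]
for all $F\in D(\cX)$. If $\tau=\RR_{\geq0}b_1$, then $\cX'_\sigma$ is the quotient of the affine scheme $\Spec S_\sigma[x_1^{-1}]$ by $G$. As $x_1$ has weight $\eta$, every $\cO(\beta)$ on it is isomorphic to one with $-\eta<\wt\beta\leq0$. This proves c).
\end{proof}

Let $\iota\colon E\to\cX'$ be the Cartier divisor $\{x_0=0\}$ and let $e=\deg x_0$, so that $\wt e=-d$. Forgetting the coordinates $(x_i)_{i\in\tau}$ makes $E$ a weighted projective bundle $p\colon E\to\cZ$ with weights $a_i$, as in Lemma \ref{Bundle}. The degrees of the remaining variables generate the subgroup $\ZZ^{I\setminus\tau}/(M\cap\tau^\perp)$, which has finite index in $\ker\wt$. So $\cZ$ is a gerbe over $\cX(\tau)$. For $F\in D(\cZ)$ and $\gamma\in A$ put
\[
\Delta_\gamma(F)=(\iota_*p^*F)(\gamma)[-1].
\]
Multiplication by $x_0$ gives a triangle
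\begin{equation}\label{Divisor}
\Delta_\gamma(\cO)\to\cO(\gamma-e)\to\cO(\gamma).
\end{equation}

\begin{lem}\label{Blocks}
Let $d\leq j<\eta$ and $\wt\gamma=j-d$.
\begin{enumerate}
\item[a)] If $F$ generates $D(\cZ)$, then $\cC_j$ and $\Delta_\gamma(F)$ generate $\cC_{j+1}$.
\item[b)] $\RHom(\Delta_\gamma(F),C)=0$ for all $F\in D(\cZ)$ and $C\in\cC_j$.
\item[c)] $\RHom(\Delta_\gamma(F),\Delta_\gamma(F'))=\RHom_\cZ(F,F')$ for all $F,F'\in D(\cZ)$.
\end{enumerate}
Statements b) and c) also hold over each chart $X_\sigma$.
\end{lem}

\begin{proof}
If $F$ generates $D(\cZ)$, then $\Delta_\gamma(F)$ generates the same category as the objects $\Delta_{\gamma'}(\cO)$ with $\wt\gamma'=j-d$. For these $\gamma'$ the two line bundles in \eqref{Divisor} have weights $j$ and $j-d$, and every line bundle $\cO(\alpha)$ of weight $j$ occurs. This gives a).

For b) we may take $C=\cO(\alpha)$ with $0\leq\wt\alpha<j$. Duality for $\iota$ gives
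\[
\RHom(\Delta_\gamma(F),\cO(\alpha))=\RHom_\cZ(F,Rp_*\cO(\alpha-\gamma+e)).
\]
The weight of $\alpha-\gamma+e$ lies in $[-j,-1]$, so this vanishes by Lemma \ref{Bundle}.

For c), the cone of $L\iota^*\iota_*p^*F\to p^*F$ is $(p^*F)(-e)[2]$. It contributes nothing, because $-\eta<\wt e<0$ and so $Rp_*\cO(e)=0$. We conclude using $Rp_*\cO=\cO$. The last two computations are local over $X$.
\end{proof}

By a) and b), the category $\cC_j$ is a component of a semiorthogonal decomposition of $\cC_\eta=D(\cX')$. So Theorem \ref{Admissible} provides a triangle
\begin{equation}\label{Projection}
P\to\Delta_\gamma(F)\to\nabla,\qquad P\in\cC_j,\quad\RHom(\cC_j,\nabla)=0 .
\end{equation}
The next lemma is the main point of the proof.

\begin{lem}\label{Nabla}
Let $d\leq j<\eta$ and $\wt\gamma=j-d$. If $F$ is a coherent sheaf on $\cZ$, then the complex $\nabla$ in \eqref{Projection} has no cohomology sheaves in positive degrees.
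\end{lem}

\begin{proof}
We work on $\cX'_\sigma$ and write $\RHom_\sigma$ for $\RHom$ computed there.

\emph{Step 1: $\RHom_\sigma(\cO(\alpha),\nabla)=0$ for $0\leq\wt\alpha<j$.}
The open substack $\cX'_\sigma$ is the nonvanishing locus of a monomial $g$ of weight zero. If $\tau\subset\sigma$, take the product of the inverted variables. Otherwise the inverted variables include one of positive and one of negative weight, so positive exponents can be chosen with total weight zero. The cohomology groups in question are the direct limits over $k$ of the groups $\Hom(\cO(\alpha-k\deg g),\nabla[i])$. These vanish because $\cO(\alpha-k\deg g)\in\cC_j$.

\emph{Step 2: if $\wt\alpha=j$, then $\RHom_\sigma(\cO(\alpha),\nabla)$ lies in degree zero.}
Put $\gamma'=\alpha+e$, which has weight $j-d$. By \eqref{Divisor}, Step 1 and Lemma \ref{Blocks} b),
\[
\RHom_\sigma(\cO(\alpha),\nabla)
=\RHom_\sigma(\Delta_{\gamma'}(\cO),\nabla)
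=\RHom_\sigma(\Delta_{\gamma'}(\cO),\Delta_\gamma(F)).
\]
By Lemma \ref{Blocks} c), this is the cohomology of the sheaf $F(\gamma-\gamma')$ on the part of $\cZ$ over $X_\sigma$. That part is empty or is the quotient of an affine scheme by a diagonalizable group. So there is no higher cohomology.

\emph{Step 3: conclusion.}
Let $\cV$ be the set of line bundles $\cO(\alpha)$ on $\cX'_\sigma$ with $0\leq\wt\alpha\leq j$. Since $j<\eta$, they have no higher Ext groups between them by \eqref{Cohomology}. As $\nabla\in\cC_{j+1}$, its restriction to $\cX'_\sigma$ is represented by a bounded complex $V^\bullet$ over $\add\cV$. By the first two steps, $\Hom(V,V^\bullet)$ is exact in positive degrees for every $V\in\add\cV$. If the last term $V^t$ has $t>0$, taking $V=V^t$ shows that $V^{t-1}\to V^t$ is a split surjection, and we can cancel $V^t$. Repeating this leaves a complex in nonpositive degrees.
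\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
If $\sum c_i=1$, then $d=\eta$, and a) is Lemma \ref{Functor}.

For b), let $F$ be a tilting bundle on $\cZ$. We show by induction on $j$ that $\cC_j$ is generated by a vector bundle $R$ with no higher self-extensions. For $j=d$, take the image under $\Phi$ of a tilting bundle on $\cX$.

Suppose that $R$ is given for some $j<\eta$, and choose $\gamma$ of weight $j-d$. By Lemma \ref{Blocks} we may apply Lemma \ref{Gluing} to the triangle \eqref{Projection}, with $\Delta=\Delta_\gamma(F)$. We get a generator $R\oplus Q$ of $\cC_{j+1}$ with no positive self-extensions. Locally, $\Delta$ is a complex of vector bundles in degrees $0$ and $1$. The first triangle in \eqref{Triangles} therefore shows that the derived fibres of $Q$ lie in nonnegative degrees. The second triangle and Lemma \ref{Nabla} show that they lie in nonpositive degrees. So $Q$ is a vector bundle. This completes the induction, and the case $j=\eta$ is b).

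For c) we run the same induction with torsion-free sheaves $F$ and $R$. It starts by Lemma \ref{Functor} c). As before, $Q$ has no cohomology in positive degrees. Since $\Delta$ is a sheaf placed in degree one, the first triangle shows that $Q$ has no cohomology in negative degrees and that $\mathcal H^0(Q)$ embeds in $P^1\in\add R$. Thus $Q$ is a torsion-free sheaf.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}

Call the star subdivision at $b_0=\sum_{i\in\tau}c_ib_i$ \emph{long} if $c_i\geq1$ for every $i\in\tau$. Lengthening a marked vector is an example. Unlike the condition $\sum c_i\geq1$, this condition passes to strata.

\begin{lem}\label{Long}
If a toric orbifold is obtained from $\PP^n$ by finitely many long star subdivisions, then it is projective and all its strata have tilting bundles.
\end{lem}

\begin{proof}
Star subdivisions preserve projectivity, and the strata of $\PP^n$ are projective spaces. Assume that all strata of $\cX$ have tilting bundles, and let $\cX'$ be a long star subdivision at $b_0=\sum_{i\in\tau}c_ib_i$. Let $\rho$ be a cone in the fan of $\cX'$.

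Suppose first that $b_0$ does not mark a ray of $\rho$. Then $\rho$ is a cone of the fan $\Sigma$ of $\cX$, and it does not contain $\tau$. If no cone of $\Sigma$ contains both $\rho$ and $\tau$, then $\cX'(\rho)=\cX(\rho)$. Otherwise $\cX'(\rho)$ is the star subdivision of $\cX(\rho)$ at
\[
\bar b_0=\sum_{i\in\tau,\ i\notin\rho}c_i\bar b_i .
\]
This subdivision is long, and its centre is the stratum $\cX(\rho+\tau)$. So Theorem \ref{Criterion} b) applies.

Now let $\rho=\RR_{\geq0}b_0+\rho_0$ with $\rho_0\in\Sigma$ and $\tau\not\subset\rho_0$. The substack $\{x_i=0:i\in\rho\}$ of $\cX'$ is a gerbe over $\cX'(\rho)$. Restricting $p\colon E\to\cZ$ makes it a weighted projective bundle over a gerbe over $\cX(\rho_0+\tau)$. Its fibre coordinates are the $x_i$ with $i\in\tau$ and $i\notin\rho_0$. So Lemma \ref{Bundle} applies.
\end{proof}

\begin{lem}\label{Crepant}
Let $\cY$ be a projective toric orbifold obtained from $\cX$ by finitely many star subdivisions with $\sum c_i=1$. If $\cY$ has a tilting bundle, then $\cX$ has a torsion-free tilting sheaf.
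\end{lem}

\begin{proof}
Let $\Phi\colon D(\cX)\to D(\cY)$ be the composite of the equivalences of Lemma \ref{Functor}. Let $T$ be a tilting bundle on $\cY$, and let $H$ be the pullback of an ample line bundle on its coarse space. Then $T_k=\Phi^{-1}(T\otimes H^k)$ is a tilting object for every $k$.

Let $\sigma$ be a maximal cone in the fan of $\cX$, and let $\cY_\sigma$ be the preimage of $X_\sigma$. For a line bundle $L=\cO(\alpha)$ on $\cX$, Lemma \ref{Functor} shows that $\Phi L$ is a vector bundle and that
\[
\RG(\cX_\sigma,T_k\otimes L^{-1})\simeq\RG(\cY_\sigma,T\otimes H^k\otimes(\Phi L)^\vee).
\]
The coarse space of $\cY_\sigma$ is projective and birational over the affine variety $X_\sigma$. By Serre vanishing, for $k\gg0$ the right side is a torsion-free $\cO(X_\sigma)$-module placed in degree zero. The stack $\cX_\sigma$ is the quotient of an affine space by a finite abelian group. So finitely many $L$ account for all isotypic components of $T_k|_{\cX_\sigma}$. There are finitely many $\sigma$, and hence $T_k$ is a torsion-free sheaf for $k\gg0$.
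\end{proof}

We also need Theorem \ref{Stellar} in the language of fans.

\begin{lem}\label{Common}
A complete simplicial fan $\Sigma$ in $\RR^n$ and the fan of $\PP^n$ have a common refinement which is obtained from each by finitely many star subdivisions at rational rays.
\end{lem}

\begin{proof}
We first use the procedure of De Concini and Procesi \cite{DP}. Fix a rational hyperplane. If a two-dimensional cone of $\Sigma$ has its rays strictly on opposite sides of it, subdivide at the ray where the cone meets the hyperplane. This lowers the number of such cones. So after finitely many steps every cone lies on one side of the hyperplane, and later subdivisions preserve this property.

Doing this for the hyperplanes spanned by the walls of the fan of $\PP^n$, we obtain a refinement of that fan. Both fans now cut out rational triangulations of the boundary of the simplex spanned by the primitive generators of $\PP^n$. Apply Theorem \ref{Stellar}.
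\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We use induction on the dimension $n$, the case $n=0$ being trivial. Let $u_i$ be the primitive generators of $\Sigma$. Let $\varphi$ be the function which is linear on each cone of $\Sigma$ and has $\varphi(u_i)=1$. Let $\widehat\Sigma$ be the fan given by Lemma \ref{Common}.

Follow the sequence of subdivisions from $\PP^n$ to $\widehat\Sigma$, marking each new ray by a lattice vector large enough to make the subdivision long. This yields a marked vector $w$ on each ray of $\widehat\Sigma$. Choose a positive integer $m_0$ such that
\[
m_0\geq\varphi(w)\quad\text{and}\quad\frac{m_0}{\varphi(w)}\,w\in N\qquad\text{for all }w .
\]
We also require $m_0$ to be at least the bound given by the inductive hypothesis for the star of each ray of $\Sigma$. Lengthen the vectors $w$ one at a time to $m_0w/\varphi(w)$, and call the resulting orbifold $\cY$. By Lemma \ref{Long}, it is projective and has a tilting bundle.

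Let $\cX_0$ be the orbifold with fan $\Sigma$ and marked vectors $m_0u_i$. Follow the sequence of subdivisions from $\Sigma$ to $\widehat\Sigma$, using the marked vectors of $\cY$. This leads from $\cX_0$ to $\cY$. At every stage $\varphi$ is linear on all cones and equals $m_0$ on all marked vectors, so every step has $\sum c_i=1$. By Lemma \ref{Crepant}, $\cX_0$ has a torsion-free tilting sheaf.

Any orbifold with fan $\Sigma$ and all multiplicities at least $m_0$ is obtained from $\cX_0$ by lengthening one marked vector at a time. At each step, the marked vectors of the corresponding stratum are images of lattice vectors of multiplicity at least $m_0$. So they also have multiplicity at least $m_0$. By induction the stratum has a torsion-free tilting sheaf, and Theorem \ref{Criterion} c) completes the step.

Finally, let $X$ be smooth with fan $\Sigma$. The torus $\TT/\TT[m]$ has cocharacter lattice $\frac1mN$, and $[X/\TT[m]]$ is given by the fan $\Sigma$ and the vectors $u_i$ in this lattice. Multiplication by $m$ identifies these data with the vectors $mu_i$ in $N$. This proves the last assertion.
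\end{proof}

\begin{rmk}
The argument does not give $m_0=1$. It needs lattice points of the set $\{\varphi=m_0\}$ on all the auxiliary rays, whereas for a smooth fan the only lattice points with $\varphi=1$ are the $u_i$. We also do not know whether the tilting sheaf in Theorem \ref{MainThm} can be chosen locally free.
\end{rmk}

\section{Weak Fano threefolds}

To prove Theorem \ref{WeakFano} we must work without auxiliary rays. We first build a model with the same rays as $X$ which has a tilting bundle, and then return to $X$ by flops. The first step works in every dimension.

\begin{lem}\label{Model}
Let $X$ be a smooth projective toric variety. There is a projective toric orbifold with a tilting bundle whose marked vectors are among the primitive generators of $X$.
\end{lem}

\begin{proof}
We prove this, by induction on the rank of $N$, for any finite set $B\subset N\setminus0$ which positively spans $N_\RR$. Rank zero is trivial. Otherwise choose a minimal nonempty subset $B_1\subset B$ satisfying a linear relation with positive coefficients. It spans a subspace $V$ of dimension $|B_1|-1$. Apply the inductive hypothesis to the nonzero images of $B$ in $N/(N\cap V)$. This gives an orbifold $\cZ$, and we lift each of its marked vectors to an element of $B$.

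Consider the cones spanned by a proper subset of $B_1$ together with the lifts of the marked vectors of a cone of $\cZ$. They form a complete simplicial fan. The associated orbifold is a weighted projective bundle over a gerbe over $\cZ$, with weights given by the relation on $B_1$. Now apply Lemma \ref{Bundle}.
\end{proof}

A flop equivalence takes a vector bundle to a complex, and a composite of many such equivalences could a priori produce long complexes. We show that the vanishing of $\Ext^2(T,T)$ prevents this, provided that each equivalence is twisted suitably. The proof tests $T$ against the images of points, as in Bridgeland's treatment of flops \cite{Bridgeland}.

Call a tilting sheaf $T$ on a smooth projective threefold \emph{good} if it is torsion-free, has homological dimension at most one, and satisfies
\begin{equation}\label{Good}
\Hom(T,T^{\vee\vee}\otimes\omega)=0 .
\end{equation}
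A tilting bundle is good, since then the group in \eqref{Good} is dual to $\Ext^3(T,T)$.

\begin{lem}\label{Flop}
Let $X\dashrightarrow X^+$ be the flop, between smooth projective toric threefolds, of an invariant curve $C$ with normal bundle $\cO(-1)^{\oplus2}$. If $X$ has a good tilting sheaf, then so does $X^+$.
\end{lem}

\begin{proof}
Let $T$ be a good tilting sheaf on $X$. The quotient of $T|_C$ by its torsion is a nonzero vector bundle on $C\simeq\PP^1$. Let $a$ be the smallest degree in its splitting. Then there is a surjection $T\to\cO_C(a)$, and $\Hom(T,\cO_C(a-1))=0$.

\emph{Step 1: $\Ext^2(T,\cO_C(a))=0$.}
Put $J=(T^{\vee\vee}/T)\otimes\omega$, so that we have an exact sequence
\begin{equation}\label{Hull}
0\to T\otimes\omega\to T^{\vee\vee}\otimes\omega\to J\to0 .
\end{equation}
The group $\Ext^1(T,T\otimes\omega)$ is dual to $\Ext^2(T,T)=0$. Together with \eqref{Good}, this gives $\Hom(T,J)=0$. As $\cO_C(a)$ is a quotient of $T$, we get $\Hom(\cO_C(a),J)=0$. A reflexive sheaf has depth at least two along $C$, so $\Ext^1(\cO_C(a),T^{\vee\vee}\otimes\omega)=0$. Now \eqref{Hull} gives $\Ext^1(\cO_C(a),T\otimes\omega)=0$, and the claim follows by Serre duality.

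\emph{Step 2: the transform of $T$ is good.}
Let $L$ be the line bundle of an invariant divisor meeting $C$ transversally in one point. Let $\Psi=L^a\otimes Rp_*Lq^*$, with $p$ and $q$ as in Theorem \ref{FlopEquivalence}. Then $T^+=\Psi^{-1}T$ is a tilting object. On $X^+\setminus C^+=X\setminus C$ it agrees with $T\otimes L^{-a}$.

Let $y\in C^+$. The fibre $f=q^{-1}(y)$ is a projective line which $p$ maps isomorphically onto $C$. The Koszul complex shows that $Lq^*\cO_y$ has cohomology $\cO_f$ in degree $0$ and $\cO_f(-1)$ in degree $-1$. Hence there is a triangle
\[
\cO_C(a-1)[1]\to\Psi\cO_y\to\cO_C(a).
\]
Since $T$ has homological dimension at most one, $\Ext^i(T,\cO_C(k))=0$ for all $i\geq3$ and all $k$. Using this, Step 1 and the choice of $a$, we find
\[
\Hom(T^+,\cO_y[i])=\Hom(T,\Psi\cO_y[i])=0\qquad\text{for }i\neq0,1 .
\]
The same holds for $y\notin C^+$. So $T^+$ is locally a complex of vector bundles in degrees $-1$ and $0$. Outside a subset of codimension at least two it is a vector bundle. It follows that $T^+$ is a torsion-free sheaf of homological dimension at most one. Finally, \eqref{Good} can be checked outside a curve and is unaffected by twisting $T$. So it holds for $T^+$.
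\end{proof}

\begin{proof}[Proof of Theorem \ref{WeakFano}]
Let $\varphi$ be the piecewise linear function on the fan of $X$ which equals $1$ on the primitive generators. Since $-K_X$ is nef, $\varphi$ is convex.

Start with the orbifold of Lemma \ref{Model} and insert the remaining primitive generators of $X$ by star subdivisions, one at a time. When we insert $b_0=\sum_{i\in\tau}c_ib_i$, convexity gives
\[
1=\varphi(b_0)\leq\sum_{i\in\tau}c_i\varphi(b_i)=\sum_{i\in\tau}c_i .
\]
The cone $\tau$ has dimension at least two, so the corresponding stratum is a point or a toric orbifold curve. Either has a tilting bundle, the latter by Lemma \ref{Bundle}. By Theorem \ref{Criterion} b) we arrive at a projective toric orbifold $\cX_1$ which has a tilting bundle and has exactly the same marked vectors as $X$.

Any two projective simplicial fans with the same rays are connected by flips of small extremal contractions, through projective simplicial fans. This follows by joining their chambers in the moving cone by a general segment; see \cite[\S\S15.1, 15.3]{CLS}.

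Consider such a step starting from a smooth threefold with nef anticanonical divisor. The contracted curve $C$ has a wall relation
\[
u_1+u_2=su_3+tu_4
\]
with integers $s$ and $t$, and both are positive because the contraction is small. From $0\leq-K\cdot C=2-s-t$ we get $s=t=1$. So the step is the flop of a curve with normal bundle $\cO(-1)^{\oplus2}$. Its result is again smooth, and the function $\varphi$ is unchanged, so the anticanonical divisor remains nef.

By induction, $\cX_1$ is a smooth variety connected to $X$ by such flops. Its tilting bundle is good. Applying Lemma \ref{Flop} along the chain from $\cX_1$ to $X$ gives a good tilting sheaf on $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} K.~Adiprasito and I.~Pak, \emph{All triangulations have a common stellar subdivision}, arXiv:2404.05930.

\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. \textbf{85} (2012).

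\bibitem{Cox} M.~Ballard, C.~Berkesch, M.~Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon and J.~Huang, \emph{King's conjecture and the Cox category}, arXiv:2501.00130.

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

\bibitem{Beilinson} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{BLS} D.~Bergh, V.~Lunts and O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016).

\bibitem{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990).

\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

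\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009).

\bibitem{Bridgeland} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002).

\bibitem{CM} L.~Costa and R.~M.~Mir\'o-Roig, \emph{Tilting sheaves on toric varieties}, Math. Z. \textbf{248} (2004).

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties II. Intersection theory}, Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem{Efimov} A.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. London Math. Soc. \textbf{90} (2014).

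\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{HP1} L.~Hille and M.~Perling, \emph{A counterexample to King's conjecture}, Compos. Math. \textbf{142} (2006).

\bibitem{HP2} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem{Kawamata1} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005).

\bibitem{Kawamata2} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006).

\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem{King} A.~King, \emph{Tilting bundles on some rational surfaces}, unpublished manuscript, 1997.

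\bibitem{LVY} Q.~Liu, J.~Vit\'oria and D.~Yang, \emph{Gluing silting objects}, Nagoya Math. J. \textbf{216} (2014).

\bibitem{PN} N.~Prabhu-Naik, \emph{Tilting bundles on toric Fano fourfolds}, J. Algebra \textbf{471} (2017).

\bibitem{Ringel} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991).

\bibitem{Blowups} \emph{Tilting bundles on blowups along smooth centers}, preprint, arXiv:2612.43269.

\bibitem{Uehara} H.~Uehara, \emph{Exceptional collections on toric Fano threefolds and birational geometry}, Internat. J. Math. \textbf{25} (2014).

\end{thebibliography}

\end{document}
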